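\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bI}{\mathbf I}
\newcommand{\bX}{\mathbf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}

\title{The Independence Polynomial of Regular Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Fang, Gao and Yang recently proved the conjecture of Balogh, Bollob\'as and Narayanan that a certain blow-up $H_{r,d}$ of $K_{d,d}$ has the most independent sets, per vertex, of all $r$-uniform $d$-regular hypergraphs. We treat two stronger conjectures of Sarantis, Tetali and Zheng. We prove the first in full: $H_{r,d}$ maximizes the normalized independence polynomial at every fugacity, for all $r$ and $d$. Regularity may be replaced by a bound on the maximum degree. We prove the second, that disjoint copies of $H_{r,d}$ maximize every coefficient of this polynomial, whenever the number of vertices is large in terms of $r$ and $d$. The proof combines an interpolation in two fugacities with a discharging argument.
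\end{abstract}

\maketitle

\section{Introduction}

Let $i_k(G)$ be the number of independent sets of size $k$ in a graph $G$, and let $Z_G(\lam)=\sum_k i_k(G)\lam^k$ be its independence polynomial. Every $d$-regular graph on $n$ vertices satisfies
\[
 Z_G(\lam)\le Z_{K_{d,d}}(\lam)^{n/(2d)}\qquad(\lam\ge0).
\]
This is due to Kahn \cite{Kahn} and Galvin and Tetali \cite{GT} for bipartite graphs, and to Zhao \cite{Zhao} in general. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} extended it to irregular graphs. Kahn conjectured that, when $2d\mid n$, the inequality holds coefficient by coefficient. This is known for $n$ large in terms of $d$ \cite{DJPR2,DJP}.

We study the same questions for finite simple $r$-uniform hypergraphs, where a set is \emph{independent} if it contains no edge. Let $H_{r,d}$ be obtained from $K_{d,d}$ by replacing each vertex on one side with a set of $r-1$ vertices. It is $r$-uniform and $d$-regular, with $rd$ vertices and $d^2$ edges. Balogh, Bollob\'as and Narayanan \cite{BBN} conjectured that it maximizes $Z_G(1)^{1/n}$ among $r$-uniform $d$-regular hypergraphs, and proved this for quasi-bipartite ones. Sarantis, Tetali and Zheng \cite{STZ} obtained the conjectured exponential rate as $d\to\infty$ under a codegree condition, and the exact bound for $d=2$ when $r$ is odd or $r=4$. Chang, Fang, Gao and Yang \cite{CFGY} then proved the conjecture for all $r$ and $d$.

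\subsection*{Fugacities and coefficients}
The theorem of \cite{CFGY} concerns the single value $\lam=1$, and the degree weights in its proof are chosen for that value. The following two strengthenings were proposed in \cite{STZ}.

\begin{conjecture}\label{conj:fug}
Every $r$-uniform $d$-regular hypergraph $G$ on $n$ vertices satisfies $Z_G(\lam)\le Z_{H_{r,d}}(\lam)^{n/(rd)}$ for all $\lam\ge0$.
\end{conjecture}

\begin{conjecture}\label{conj:coef}
If moreover $rd\mid n$, then $i_k(G)\le i_k(H^n_{r,d})$ for all $k$, where $H^n_{r,d}$ consists of $n/(rd)$ disjoint copies of $H_{r,d}$.
\end{conjecture}

The three asymptotic theorems of \cite{STZ} give Conjecture~\ref{conj:fug} up to an error term, for bounded $\lam$ and under restrictions on how edges overlap. Conjecture~\ref{conj:coef} is checked there for $r=3$ and $k=4$ in the absence of cross-edges. For graphs, Davies, Jenssen, Perkins and Roberts \cite{DJPR1} proved Conjecture~\ref{conj:fug} by showing that $K_{d,d}$ maximizes the occupancy fraction $\lam(\log Z_G)'(\lam)/n$. For $r\ge3$ the corresponding statement about $H_{r,d}$ is false \cite{STZ}.

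\subsection*{Our results}
The case $r=2$ is discussed above and the case $d=1$ is trivial, so we assume $r\ge3$ and $d\ge2$ throughout. We write $e(G)$ for the number of edges.

\begin{theorem}\label{thm:main}
Let $G$ be an $r$-uniform hypergraph on $n$ vertices with maximum degree at most $d$. For every $\lam>0$,
\[
 \frac{Z_G(\lam)}{(1+\lam)^n}\le\left(\frac{Z_{H_{r,d}}(\lam)}{(1+\lam)^{rd}}\right)^{e(G)/d^2},
\]
with equality if and only if $G$ is a disjoint union of copies of $H_{r,d}$ and isolated vertices. In particular, Conjecture~\ref{conj:fug} is true.
\end{theorem}

The proof gives a stability estimate, from which we deduce the coefficientwise statement for large $n$, as is known for graphs.

\begin{theorem}\label{thm:coef}
There is $n_0=n_0(r,d)$ such that Conjecture~\ref{conj:coef} holds for all $n\ge n_0$. For such $n$, if $G\not\cong H^n_{r,d}$, the inequality is strict whenever $2r\le k\le(r-1)n/r$.
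\end{theorem}

As in \cite{CFGY}, we treat separately the $(r-1)$-sets that lie in $d$ edges. We give these sets their own fugacity and decrease the two fugacities at different speeds, which avoids the counterexample of \cite{STZ}. This is done in Section~\ref{sec:occ}. The remaining edges are handled in Section~\ref{sec:dis} by a discharging argument, whose parameters are verified in Section~\ref{sec:ver}. Section~\ref{sec:coef} proves Theorem~\ref{thm:coef}.

We write $H=H_{r,d}$, $s=r-1$, $D=d-1$, $p=\lam/(1+\lam)$ and $a=1-p$. Logarithms are natural, and constants depend only on $r$ and $d$.

\section{The occupancy method: two fugacities}\label{sec:occ}

\subsection{Blocks}
Let $G$ be as in Theorem~\ref{thm:main}. A \emph{block} is an $s$-set contained in $d$ edges. An edge meeting a block contains it. Two distinct $s$-sets lie in at most one common edge, so blocks are disjoint, and no edge meets two of them since $2s>r$. An edge is a \emph{block edge} if it contains a block, and \emph{ordinary} otherwise.

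Let $V_0$ be the set of vertices in no block. For $v\in V_0$ and a block $S$, write $v\sim S$ if $S\cup\{v\}$ is an edge, and let $t_v$ be the number of blocks $S\sim v$. Let $N$ be the number of ordinary edges, $t$ the number of blocks, and $t_0$ the number of blocks outside the components isomorphic to $H$. Thus $e(G)=N+dt$.

The blocks and the vertices of $V_0$ are called \emph{sites}. Form $\bX$ by choosing sites independently, vertices with probability $p$ and blocks with probability $q$. An edge is \emph{full} if all its sites are chosen. Let $P=P(p,q)$ be the probability that no edge is full, so that $Z_G(\lam)=(1+\lam)^nP(p,p^s)$. For $H$ this probability is
\[
 \Pi(p,q)=1-AB,\qquad A=1-(1-p)^d,\quad B=1-(1-q)^d.
\]

Let $\bI$ be $\bX$ conditioned to have no full edge. For a site $u$, let $\beta_u$ be the probability that $\bI\cup\{u\}$ has a full edge. For $v\in V_0$, let $\beta'_v$ be the probability that $\bI$ contains a block $S\sim v$. Then $\PP(v\in\bI)=p(1-\beta_v)$ and $\PP(S\in\bI)=q(1-\beta_S)$. In the coordinates $x=-\log(1-p)$ and $z=-\log(1-q)$, differentiation gives
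\begin{equation}\label{eq:der}
 -\partial_x\log P=\sum_{v\in V_0}\beta_v,\qquad -\partial_z\log P=\sum_S\beta_S.
\end{equation}

Our main estimate is the following. It is proved in Sections~\ref{sec:dis} and~\ref{sec:ver}.

\begin{proposition}\label{prop:key}
There are a constant $\eta>0$ and continuous functions $\varrho:(0,1)\to(0,\infty)$ and $\gamma:(0,1)\to(0,1)$, depending only on $r$ and $d$ and with $\varrho=O(p^r)$ as $p\to0$, such that for all $0<p<1$:
\begin{enumerate}
\item[(i)] $\displaystyle\int_0^p\varrho(u)\,\frac{du}u\ge-\frac{\log\Pi(p,p^s)}{d^2}+\eta p^{r+2}$;
\item[(ii)] for every $G$ and every $0\le q<1$,
\[
 \sum_{v\in V_0}\beta_v\ge\frac{\varrho N}{\lam}+\sum_{v\in V_0}\Big(\frac{\gamma t_v}{d}\beta_v+(1-\gamma)\beta'_v\Big).
\]
\end{enumerate}
\end{proposition}

For block edges we use a two-fugacity form of the occupancy inequality of \cite{DJPR1}. A related conditional moment bound appears in \cite{CFGY}.

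\begin{lemma}\label{lem:block}
There is a positive continuous function $c(x,z)$ on $(0,\infty)^2$, depending only on $r$ and $d$, such that
\[
 \frac\gamma A\sum_S\Big(\beta_S-\frac Ad\sum_{v\sim S}(1-\beta_v)\Big)
 +(1-\gamma)\sum_{v\in V_0}\Big(\beta'_v-\frac Bd\sum_{S\sim v}(1-\beta_S)\Big)\ge c(x,z)\,t_0 .
\]
\end{lemma}

\begin{proof}
Fix a block $S$ and let $R$ be the number of $v\sim S$ in $\bI$. Then
\[
 \beta_S=\PP(R\ge1)=\sum_{v\sim S}\PP(v\in\bI)\,\E[1/R\mid v\in\bI].
\]
Given $v\in\bI$, the other sites follow the product measure conditioned on a decreasing event. By Harris's inequality, the conditional expectation is at least $\E[1/(1+\mathrm{Bin}(d-1,p))]=A/(dp)$. So each bracket in the first sum is nonnegative. The same argument, applied to the at most $d$ blocks adjacent to $v$, handles the second sum.

Now let $S$ lie outside the copies of $H$. Then either some $v\sim S$ has $t_v<d$, or there are $v,v'\sim S$ and a block $S'\sim v'$ with $S'\not\sim v$. In the first case, $d-1$ may be replaced by $d-2$ in the term of $\beta'_v$ indexed by $S$. In the second case, the same replacement is valid in the term of $\beta_S$ indexed by $v$, after conditioning further on $S'\in\bI$, since this forces $v'\notin\bI$. It remains to bound $\PP(S\in\bI)$, respectively $\PP(v,S'\in\bI)$, from below. At most $2rd$ other sites share an edge with the sites in question, and all are absent from $\bI$ with probability at least $\min\{1-p,1-q\}^{2rd}$. Given this, the sites in question are present with probability at least $pq$.
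\end{proof}

\subsection{Proof of the fugacity bound}
Theorem~\ref{thm:main} follows from the next statement, since $N=t_0=0$ only for disjoint unions of copies of $H$ and isolated vertices.

\begin{theorem}\label{thm:stab}
There is a function $\eta':(0,1)\to(0,\infty)$, depending only on $r$ and $d$ and bounded away from zero on $[p_0,1)$ for each $p_0>0$, such that every $G$ as in Theorem~\ref{thm:main} satisfies
\[
 \log P(p,p^s)\le\frac{e(G)}{d^2}\log\Pi(p,p^s)-\eta p^{r+2}N-\eta'(p)\,t_0 .
\]
\end{theorem}

\begin{proof}
Put $\psi=\gamma/A+(1-\gamma)B$. Proposition~\ref{prop:key}(ii), Lemma~\ref{lem:block} and \eqref{eq:der} give
\[
 -(\partial_x+\psi\,\partial_z)\log P\ge\frac{\varrho N}\lam+t\big(\gamma+(1-\gamma)B\big)+c(x,z)\,t_0 .
\]
Direct differentiation gives $-(\partial_x+\psi\,\partial_z)\log\Pi=d\big(\gamma+(1-\gamma)B\big)$. Hence
\[
 F(x,z)=\log P-\frac td\log\Pi+N\int_0^p\varrho(u)\,\frac{du}u
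\]
satisfies $(\partial_x+\psi\,\partial_z)F\le-c(x,z)t_0$ for $x,z>0$. On the axis $z=0$ we have $\partial_xF\le0$ by Proposition~\ref{prop:key}(ii), and on the axis $x=0$ we have $F=0$.

Let $(x_1,z_1)$ correspond to $(p,p^s)$. From this point, follow the solution of $dz/dx=\psi$ in the direction of decreasing $x$. Since $\psi>0$, it stays in $0\le z\le z_1$ until it reaches an axis. As $F\le0$ on both axes, $F(x_1,z_1)\le-t_0\int c\,dx$, where the integral is along this curve. Take $\eta'(p)$ to be the minimum of $1$ and this integral. The displayed bound follows from Proposition~\ref{prop:key}(i) and $e(G)=N+dt$.

When $p$ lies in a compact subset of $(0,1)$, an initial piece of the curve of fixed length stays in a fixed compact subset of the open quadrant. For $p$ near $1$, note that $0\le x_1-z_1\le\log s$ and $|\psi-1|\le\max\{(e^{dx}-1)^{-1},e^{-dz}\}$. If $x_*$ is a large constant and $x_1\ge x_*+1$, integrating this bound shows that $|x-z|\le1+\log s$ on the curve for $x_*\le x\le x_1$. So the piece over $[x_*,x_*+1]$ again lies in a fixed compact subset of the open quadrant. This gives the uniform lower bound on $\eta'$.
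\end{proof}

\section{The discharging method: ordinary edges}\label{sec:dis}

In this section we define $\varrho$ and $\gamma$ and prove Proposition~\ref{prop:key}(ii).

\subsection{Choice of the rate}
Put $\lam_j=p^j/(1-p^j)$, and note that $j\lam_j$ decreases with $j$. Let $\mu=\lam_s$, $\Sigma=1+p+\dots+p^{s-1}$, $\eps=\mu/\lam=p^{s-1}/\Sigma$, and
\[
 \omega=1-\frac{s\lam_s}{(s-1)\lam_{s-1}}=\frac{s-\Sigma}{(s-1)\Sigma},\qquad
 \kappa=\frac{1-s\eps}{\omega},\qquad
 \alpha=\frac1r\Big(\frac s\lam+s+\frac{\kappa}{s-1}\Big).
\]
Explicitly,
\[
 \frac\kappa{s-1}=\frac{\sum_{i=0}^{s-2}(i+1)p^i}{\sum_{i=0}^{s-2}(s-1-i)p^i},
\]
which shows that $1\le\kappa\le s-1$. Substitution verifies the identities
\begin{equation}\label{eq:id}
 \frac1\omega=1+\lam+\frac{\lam\kappa}{s-1},\qquad
 r\alpha+\kappa=\frac s{\lam\omega},\qquad
 \frac{s\mu}{r\lam_r}=1+\omega\alpha=\frac sr\Big(1+\frac1{p\Sigma}\Big).
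\end{equation}
In particular,
\begin{equation}\label{eq:bds}
 1+\lam\le\frac1\omega\le1+2\lam,\qquad
 \kappa\omega(1+2\lam)\le s-1,\qquad
 \frac s{rp}\le\alpha\le1+\frac s{r\lam}.
\end{equation}

For $d\ge3$, let $D'=D$ if $r=3$ and $D'=D-\frac12$ if $r\ge4$, and put
\[
 \tau=\frac{rD}{sD'},\quad \phi=\frac{2r-1}{3r},\quad
 \Theta=\frac1{D-1}\sum_{j=1}^{D-1}\binom D{j+1}\lam^j,\quad
 \Omega=D+\Theta(D-1-\alpha).
\]
Comparing coefficients gives $\Theta/\lam\le\frac D2+\frac{D-2}3\Theta$, so by \eqref{eq:bds}
\begin{equation}\label{eq:Omega}
 \Omega\ge\Big(1-\frac s{2r}\Big)D+\Big(1-\frac s{3r}\Big)(D-2)\Theta>0.
\end{equation}
Now define
\[
 \ell=\begin{cases}
 \min\Big\{D-\dfrac{\Omega}{\tau+\Theta},\ \dfrac{\phi D}{\omega\Sigma}\Big\},& d\ge3,\\[2mm]
 1+p(1+p)/4,& d=2,\ r\ge4,\\
 1,& d=2,\ r=3,
 \end{cases}
 \qquad
 \varrho=\frac{s\mu}{d+\omega(\alpha-\ell)},\qquad h=\frac\varrho\mu .
\]
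Since $\ell<d$ and $\omega<1$, the function $\varrho$ is positive and continuous, and it is $O(p^r)$ as $p\to0$. Finally, set $\gamma=dg$, where
\[
 g=\frac{\varrho}{(s-1)\lam_{s-1}}=\frac{h(1-\omega)}s\quad(d\ge3),\qquad
 g=1-\frac\varrho{r\lam_r}=\frac{h(1-\omega\ell)}s\quad(d=2).
\]

\subsection{Payments}
For a set $X$ of sites, let $\cF(X)$ be its family of full edges. Its \emph{core} $C(X)$ is the set of vertices of $V_0$ that lie in every full edge, and is empty if there is no full edge. Let $\mathcal E$ be the event that the core is nonempty and some block edge is full. On $\mathcal E$ the core is a single vertex. Deleting $v$ from $X$ shows that
\[
 \PP(v\in C(\bX))=\lam\beta_vP,\qquad \PP(\mathcal E)=\lam P\sum_{v\in V_0}\beta'_v .
\]
Each $X$ will make a real payment $w(e,X)$ to each edge $e$. The \emph{default} payment is $g|e\cap C(X)|$. Block edges, and edges disjoint from the core, always receive the default. We will arrange that
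\begin{align}
 \sum_e w(e,X)+(1-\gamma)\mathbf 1_{\mathcal E}(X)&\le|C(X)|&&\text{for every }X,\label{eq:B}\\
 \E\,w(e,\bX)&\ge\varrho P&&\text{for every ordinary edge }e.\label{eq:R}
\end{align}
Taking expectations in \eqref{eq:B} and dividing by $\lam P$ then gives Proposition~\ref{prop:key}(ii). On $\mathcal E$ all payments will be default, so \eqref{eq:B} holds there.

To prove \eqref{eq:R}, we condition on $Y=\bX\setminus e$. If $Y$ has a full edge, then $e$ misses the core and both sides contribute zero. So assume it has none. Call an edge $f\ne e$ \emph{active} if it meets $e$ and all its sites outside $e$ lie in $Y$, and call $f\cap e$ its \emph{trace}. A block edge has a trace of size one. Let $\cD$ be the family of proper subsets of $e$ that contain no trace, and put $\pi(T)=p^{|T|}a^{r-|T|}$. It suffices to prove
\begin{equation}\label{eq:Rloc}
 \sum_{T\subseteq e}\pi(T)\,w(e,Y\cup T)\ge\varrho\sum_{U\in\cD}\pi(U).
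\end{equation}

\subsection{Degree at least three}
Let $Q=r-\varrho/\lam_r-rDg$ and $\sigma=s-Dh-sg$. By \eqref{eq:id},
\begin{equation}\label{eq:Q}
 Q=\frac rs\,h\omega(D-\ell)>0,\qquad \sigma=h\omega(\alpha+1-\ell),\qquad
 r(1-\gamma)=Q+2h\omega+\frac{\varrho a^2}{p^r}.
\end{equation}
In particular $0<\gamma<1$.

Two ordinary edges are \emph{neighbours} if they share $s$ vertices. Let $M_f$ be the number of neighbours of $f$. Counting incidences on $f$ gives $M_f\le rD/s$.

\begin{lemma}\label{lem:nbr}
If $e,f$ are neighbours and $e\cup f$ contains no third edge, then $M_e+M_f\le2D'$.
\end{lemma}

\begin{proof}
Let $S=e\cap f$ lie in $m\le D$ edges. A neighbour of $e$ or $f$ that does not contain $S$ has $s-1$ vertices in $S$. It cannot be a neighbour of both, as it would then lie in $e\cup f$. Counting incidences on $S$ gives $sm+(s-1)(M_e+M_f-2m+2)\le sd$, that is,
\[
 M_e+M_f\le2D-\frac{s-2}{s-1}(d-m).
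\]
The left side is an integer, so the lemma follows.
\end{proof}

For $1\le k\le D-1$ let $J_k=\int_0^1u^k(1+\lam(1-u))^{D-k-1}\,du$. These numbers decrease with $k$, and $J_1=\Theta/(D\lam)$. Integration by parts gives $kJ_{k-1}-(D-k)\lam J_k=1$ for $2\le k\le D$, where the second term is absent for $k=D$. Define $\delta_k$, and $\delta(f)$ for each edge $f$ that has a neighbour, by
\[
 \lam\delta_1=h\omega-\frac Q{D'},\qquad \delta_k=\frac{J_k}{J_1}\,\delta_1,\qquad \lam\delta(f)=h\omega-\frac Q{M_f}.
\]
By \eqref{eq:Q}, the inequality $\ell\le D-\Omega/(\tau+\Theta)$ says exactly that $\delta_1/J_1\le\sigma$. Thus
\begin{equation}\label{eq:rec}
 k\delta_{k-1}-(D-k)\lam\delta_k\le\sigma\qquad(2\le k\le D).
\end{equation}
Since $D'$ and $M_f$ are at most $rD/s$, both $\lam\delta_1$ and $\lam\delta(f)$ are at most $h\omega\ell/D\le\phi h/\Sigma$. As $\delta_k\le\max\{\delta_1,0\}$, we obtain
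\begin{equation}\label{eq:floor}
 p^r\delta_k\le\phi\varrho a^2,\qquad p^r\delta(f)\le\phi\varrho a^2,\qquad h-\lam\delta_k\ge h(1-\omega)=sg .
\end{equation}

Suppose that $C=C(X)$ is nonempty and every full edge is ordinary. We depart from the default as follows.
\begin{enumerate}
\item[(a)] $|C|=r$, so $\cF(X)=\{f\}$. Pay $\varrho/\lam_r$ to $f$, and $h-\lam\delta(f)=sg+Q/M_f$ to each neighbour of $f$.
\item[(b)] $|C|=s$ and there are $k\ge2$ full edges. Pay $h-\lam\delta_k$ to each edge that contains $C$ and is not full. If $k\ge3$, pay $h+\delta_{k-1}$ to each full edge. If $\cF(X)=\{e,f\}$, pay $h+\delta(f)$ to $e$ and $h+\delta(e)$ to $f$.
\item[(c)] $|C|<s$. Call a full edge a \emph{centre} if it is a neighbour of every other full edge. If there are at most three centres, each receives a bonus of $(1-\gamma)|C|/3$ on top of the default.
\end{enumerate}

\begin{proof}[Proof of \eqref{eq:B}]
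In (a) the total is at most $\varrho/\lam_r+rDg+Q=r$. In (c) it is at most $dg|C|+(1-\gamma)|C|=|C|$. Consider (b). If $k=2$, Lemma~\ref{lem:nbr} applies to the two full edges and gives $1/M_e+1/M_f\ge2/D'$, so $\delta(e)+\delta(f)\le2\delta_1$. Hence, if $C$ lies in $m\le D$ edges, the total is at most
\[
 k(h+\delta_{k-1})+(m-k)(h-\lam\delta_k)+(d-m)sg .
\]
By \eqref{eq:floor} this is largest when $m=D$, and then it is at most $Dh+sg+\sigma=s$ by \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Rloc}]
Put $K(T)=e\cap C(Y\cup T)$. We compare $w$ with the \emph{baseline} $\varrho/\lam_{|K(T)|}$, taken to be zero when $K(T)$ is empty. For $U\in\cD$, let $n(U)\ge1$ be the number of minimal sets $T\notin\cD$ with $U\subset T\subseteq e$. These are the sets $T\supsetneq U$ with $T\setminus U\subseteq K(T)$. Since $\pi(T)/\lam_{|K(T)|}$ is the sum of $\pi(U)$ over $T\setminus K(T)\subseteq U\subsetneq T$, the baseline contributes
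\[
 \varrho\sum_{U\in\cD}\pi(U)\,n(U)
\]
to the left side of \eqref{eq:Rloc}. We call $\varrho\sum_{U\in\cD}\pi(U)(n(U)-1)$ the \emph{surplus}.

If $|K(T)|<s$, the payment is at least $g|K(T)|$, which is at least the baseline. If $|K(T)|=r$, it equals the baseline. It remains to consider $|K(T)|=s$, where the baseline is $h$.

Suppose first that all active edges have the same trace $S$, of size $s$. Then the payments at $T=S$ and $T=e$ are $h-\lam\delta$ and $h+\delta$ for the same number $\delta$. Since $\lam\pi(S)=\pi(e)$, the corrections cancel and \eqref{eq:Rloc} holds.

Otherwise, $|K(T)|=s$ only when $T$ is an inclusion-minimal trace of size $s$. Let $L$ be the set of $v\in e$ for which $e\setminus\{v\}$ is such a trace, and let $j=|L|$. By \eqref{eq:floor}, the total shortfall against the baseline is at most $j\phi\varrho a^2$. We may assume $j\ge1$. We have $n(U)\ge|L\setminus U|$, and every $U$ with $|L\setminus U|\ge2$ lies in $\cD$. So the surplus is at least
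\[
 \varrho\sum_{U\subseteq e}\pi(U)\max\{|L\setminus U|-1,0\}=\varrho(ja-1+p^j).
\]
If $j\ge3$, this is at least $j\varrho a^2(2+p)/3$, which suffices because $\phi\le2/3$.

Suppose $j\le2$ and some trace $T_0$ has size less than $s$. Then $L\subseteq T_0$. Every $U$ with $L\not\subseteq U$ and $U\cup T_0\ne e$ lies in $\cD$. It has a minimal superset outside $\cD$ within $U\cup T_0$, and this superset is not of the form $e\setminus\{v\}$ with $v\in L$. These sets $U$ add at least $\varrho(1-p^j)(1-p^2)\ge\varrho a^2$ to the surplus, which is therefore at least $j\varrho a^2$.

In the remaining case there are exactly two distinct traces, $C\cup\{u\}$ and $C\cup\{v\}$, where $e=C\cup\{u,v\}$. At $T=e$ the core is $C$ and $e$ is a centre. Another full edge $C\cup\{u,u'\}$ is a centre only if $C\cup\{v,u'\}$ is the sole active edge through $v$, and symmetrically. So there are at most three centres, and $e$ receives the bonus. By \eqref{eq:Q}, the surplus and the bonus together are at least
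\[
 \varrho a^2+\frac{(r-2)(1-\gamma)p^r}3\ge\varrho a^2\Big(1+\frac{r-2}{3r}\Big)=2\phi\varrho a^2 .\qedhere
\]
\end{proof}

\subsection{Degree two}
Let $d=2$. If the only full edge is ordinary, pay it $\varrho/\lam_r$. If there are exactly two full edges and both are ordinary, pay each $|C(X)|/2$. All other payments are default. Then \eqref{eq:B} follows from $\varrho/\lam_r+rg=r$. Since $\frac12=\frac hs\big(1+\frac{\omega(\alpha-\ell)}2\big)$, we have $g<\frac12$, and so $\gamma<1$.

Put $g'=\varrho/((s-1)\lam_{s-1})=h(1-\omega)/s$. If $r=3$, then $g=g'$. If $r\ge4$, we claim that
\begin{equation}\label{eq:two}
 2g\ge g',\qquad (1-p^2)g+\frac{p^2}2\ge g',\qquad g\ge\frac{\varrho}{(s-2)\lam_{s-2}}.
\end{equation}
Let $\omega'\ge1/(1+2\lam)$ be the value of $\omega$ with $s-1$ in place of $s$. The three inequalities are equivalent to
\[
 \ell\le1+\frac{1-\omega}{2\omega},\qquad
 \ell\Big(1-\frac{p^2}2\Big)\le1+\frac{p^2\alpha}2,\qquad
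 \ell\le1+\omega'\,\frac{1-\omega}\omega .
\]
By \eqref{eq:bds}, these hold because $\ell-1=p(1+p)/4$ is at most each of $\lam/2$, $3p/8+p^2/2$ and $p/(1+p)$. In particular $\gamma>0$.

Now we check \eqref{eq:Rloc}. The active edges have pairwise disjoint traces of size at most $s-1$. If there are none, equality holds. If there are at least two, of sizes $j_1,j_2,\dots$, consider the sets $T$ that contain exactly one trace. They contribute $\sum_i gj_i\lam_{j_i}\ge\varrho$ times $\sum_{U\in\cD}\pi(U)$, by the first inequality in \eqref{eq:two} or by $g=g'$. Suppose there is one trace, of size $j$. If $j\le s-2$ or $r=3$, then $e$ receives at least $gjp^j\ge\varrho(1-p^j)$. If $j=s-1\ge2$, the active edge is ordinary, and $e$ receives $jp^j\big((1-p^2)g+p^2/2\big)\ge\varrho(1-p^j)$. This completes the proof of Proposition~\ref{prop:key}(ii).

\section{Verification of the rate}\label{sec:ver}

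We now prove Proposition~\ref{prop:key}(i). Put
\[
 \xi(u)=\frac{(1+u)^d-1}{du}-1=\sum_{j=1}^D\binom Dj\frac{u^j}{j+1},
\]
and write $\xi=\xi(\lam)$, $\upsilon=\xi(\mu)$, $V=s\xi+\upsilon$ and $W=r+V$. Comparing coefficients gives
\begin{equation}\label{eq:xi}
 \frac{\xi(u)}u\le\frac D2+\frac{D-1}3\,\xi(u),\qquad \upsilon\le\eps\xi .
\end{equation}
The rate of $H$ is
\[
 \varrho_0:=-\frac p{d^2}\,\frac{d}{dp}\log\Pi(p,p^s)=\frac{\lam\mu W}{1+d\lam(1+\xi)+d\mu(1+\upsilon)} .
\]
By \eqref{eq:id}, we can rewrite this as
\begin{equation}\label{eq:l0}
 \varrho_0=\frac{s\mu}{d+\omega(\alpha-\ell_0)},\qquad \ell_0=\frac{\alpha V+\kappa(D+d\upsilon)}W .
\end{equation}
We must show that $\Lambda(p)=\int_0^p(\varrho-\varrho_0)\,du/u$ is at least $\eta p^{r+2}$. Since
\[
 \varrho-\varrho_0=\frac{\varrho\varrho_0\,\omega(\ell-\ell_0)}{s\mu},
\]
it suffices that $\ell-\ell_0$ is positive on $(0,1)$ and at least a constant times $p$ near $0$. We abbreviate these two properties as $\ell_0\prec\ell$. We prove them for all $(r,d)\ne(3,2)$, and treat that pair directly.

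\subsection{Degree at least three}
We compare $\ell_0$ with each of the two terms in the definition of $\ell$.

\begin{lemma}
For $d\ge3$ we have $\ell_0\prec\phi D/(\omega\Sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:id} and \eqref{eq:l0},
\[
 \omega\Sigma\,\ell_0W=\frac1r\Big(\frac s\lam+s-\Sigma\Big)V+(\Sigma-sp^{s-1})(D+d\upsilon).
\]
From \eqref{eq:xi} we get $V/\lam\le\frac D2(s+\eps)+\frac{D-1}3V$ and
\[
 (\Sigma-sp^{s-1})\upsilon\le\Sigma(1-s\eps)\eps\xi\le\frac{\Sigma V}{4s^2}.
\]
Using also $s\eps/r\le p^{s-1}$, we find that $(\phi D-\omega\Sigma\ell_0)W\ge D\Gamma_0+\Gamma_1V$, where
\[
 \Gamma_0=\frac{s^2+6s+2}{6r}-\Sigma+\Big(s-\frac12\Big)p^{s-1},\qquad
 \Gamma_1=\frac D3+\frac s{3r}-\frac{s-\Sigma}r-\frac{d\Sigma}{4s^2}.
\]
The coefficient $\Gamma_1$ increases with $D$, and for $D=2$ it increases with $\Sigma$. Hence $\Gamma_1\ge\frac5{3r}-\frac3{4s^2}$, which is positive, and is at least $1/s$ when $s\ge3$. For $s=2$ we have $\Gamma_0=p/2$. For $s=3$ we have $\Gamma_0=\frac5{24}-p+\frac32p^2\ge\frac1{24}$. For $s\ge4$ we have $\Gamma_0\ge\frac25-\lam$ and $\Gamma_1V\ge\xi\ge D(\lam/2+\lam^2/6)$, so $D\Gamma_0+\Gamma_1V\ge D/40$.
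\end{proof}

\begin{lemma}
For $d\ge3$ we have $\ell_0\prec D-\Omega/(\tau+\Theta)$.
\end{lemma}

\begin{proof}
Write $\Theta(u)$ for the polynomial $\Theta$ evaluated at $u$, and $\Theta_j(u)$ for its term of degree $j$. Comparing coefficients gives $\xi(u)=\Theta(u)(1+u\zeta(u))$, where $\zeta(u)$ is the average of $j/(j+2)$ with weights $\Theta_j(u)$. In particular $\zeta(u)$ is nondecreasing. Put $\zeta=\zeta(\lam)$, $y=D\lam/2\le\Theta$, and
\[
 \theta=\frac{2(\kappa-1)}{s\lam},\quad \theta'=\frac\eps{\lam\omega},\quad
 E_1=\Big(\frac1\omega-\frac{d\kappa\lam}s\Big)\frac\zeta{1+\xi},\quad
 E_2=\frac{d\kappa\upsilon(1+\Theta)}{s\Theta(1+\xi)} .
\]
Let $\mathcal M=(D-\ell_0)(r/s+\Theta)-\Omega$. Substituting \eqref{eq:l0} and $r\alpha=s/(\lam\omega)-\kappa$ gives
\begin{equation}\label{eq:M}
 \mathcal MW=(\Theta-y\theta)W-\frac\upsilon{\lam\omega}-s\Theta(1+\xi)(E_1+E_2).
\end{equation}
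By \eqref{eq:id}, $\theta+2\theta'=\frac2s\big(1+\frac\kappa{s-1}\big)\le\frac4s$. For $s=2,3,4,5$, the pair $(\theta,\theta')$ is respectively
\begin{equation}\label{eq:table}
 (0,1),\qquad\frac{(2a,\,2p)}{2+p},\qquad\frac{(2a(1+2p),\,3p^2)}{3+2p+p^2},\qquad\frac{(2+2p+2p^2-6p^3,\,4p^3)}{4+3p+2p^2+p^3}.
\end{equation}
So $\theta+\theta'\le1$ for all $s$. By \eqref{eq:xi},
\[
 \frac\upsilon{\lam\omega}\le y\theta'(1+\upsilon)\le(\Theta-y\theta)(1+\upsilon).
\]
As $W=s(1+\xi)+(1+\upsilon)$, identity \eqref{eq:M} now yields
\begin{equation}\label{eq:MB}
 \mathcal M\ge\frac{s(1+\xi)}W\,\mathcal B,\qquad \mathcal B=\Theta(1-E_1-E_2)-y\theta .
\end{equation}

\emph{Bounding $E_1$.} Since $\Theta_{j+1}(\lam)=\Theta_j(\lam)\lam(D-j-1)/(j+2)$,
\[
 (3\zeta-1)\Theta=\sum_j\Theta_j(\lam)\,\lam\,\frac{2j(D-j-1)}{(j+2)(j+3)}\le\frac{(D-2)\lam}2\,\Theta .
\]
Also $(1+\lam)(1+\frac{D-2}2\lam)<1+\xi$, and $1/\omega-d\kappa\lam/s\le1+\lam$ by \eqref{eq:id}. Therefore
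\begin{equation}\label{eq:E1}
 E_1\le\frac{(1+\lam)\zeta}{1+\xi}<\frac13 .
\end{equation}

\emph{Bounding $E_2$.} We have $\eps\le p\le\Theta/(1+\Theta)$, so $(1+\mu\zeta)(1+\Theta)\le1+\xi$. As $\upsilon\le\Theta(\mu)(1+\mu\zeta)$, this gives $E_2\le d\kappa\Theta(\mu)/(s\Theta)$. Let $m=d-3$, and let $\mathbf u$ have density $2(1-u)$ on $[0,1]$. Then $\Theta(u)=\frac{Du}2\E(1+u\mathbf u)^m$. The ratio $(1+\lam u)/(1+\mu u)$ is concave in $u$ and equals $\Sigma\ge1+p$ at $u=1$, so it is at least $1+pu$. Chebyshev's association inequality gives $\Theta(\mu)/\Theta\le\eps/\E(1+p\mathbf u)^m$. Moreover,
\[
 (1+p)\,\E(1+p\mathbf u)^m-\frac{2dp}3\ge a\Big(1-\frac{mp}3\Big)+\frac{m(m-1)}{12}p^2\ge0 .
\]
The last step is clear if $mp\le3$. Otherwise $m\ge4$, and it follows from $(mp)^2/16\ge mp/3-1$. Using $(1+p)/p=(1+2\lam)/\lam$ and \eqref{eq:bds}, we conclude that
\begin{equation}\label{eq:E2}
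 E_2\le\frac{d\kappa\eps}s,\qquad E_2\le\frac{3(s-1)}{2s}\,\theta' .
\end{equation}

\emph{The cases $s=2$ and $s\ge5$.} Let $s=2$, so that $\kappa=1$, $\theta=0$ and $\eps=\lam/(1+2\lam)$. If $d\eps\le4/3$, then $E_1<1/3$ and $E_2\le2/3$. If $d\eps>4/3$, then $1/\omega-d\lam/2\le\frac23(1+\lam)$, so $E_1\le2/9$ and $E_2\le3/4$. In both cases $\mathcal B>0$. For $s\ge5$ we have $\theta+E_2\le2/3$, by \eqref{eq:table} when $s=5$ and by $\theta+2\theta'\le4/s$ when $s\ge6$. Again $\mathcal B>0$. As $p\to0$ we have $E_2\to0$, while $\theta$ is $0$ or tends to $2/(s-1)\le1/2$. So $0\prec\mathcal M$, and the lemma follows from $\tau\ge r/s$ and $\Omega>0$.

\emph{The cases $s=3,4$.} By \eqref{eq:table} and \eqref{eq:E2}, we have $E_2\le\frac23-\frac23\theta$ for $s=3$ and $E_2\le\frac23-\frac56\theta$ for $s=4$. In the latter case, $\theta/2\le2a/(2+p)$ and $y-\frac56\Theta\le\frac12(y-\frac23\Theta)$. Since $2a/(2+p)=2/(2+3\lam)$, in both cases $\mathcal M\ge-\max\{\chi,0\}$, where
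\[
 \chi=\frac2{2+3\lam}\max\Big\{y-\frac23\Theta,\,0\Big\}-\Theta\Big(\frac13-\frac{(1+\lam)\zeta}{1+\xi}\Big).
\]
Put $\tau'=\tau-r/s=\tau/(2D)=r/(s(2D-1))$. It suffices to show that
\begin{equation}\label{eq:chi}
 \chi\,(\tau+\Theta)<\tau'\Omega,
\end{equation}
because $\chi\to0$ as $p\to0$ while $\tau'\Omega$ stays bounded away from zero. By \eqref{eq:Omega}, $\Omega\ge\frac35D+\frac{11}{15}(D-2)\Theta$.

For $D\ge3$ this gives $\tau'\Omega\ge\frac{11}{60}(\tau+\Theta)$. If $D=3$, then $\chi\le\max\big\{\frac{\lam(3-2\lam)}{3(2+3\lam)},0\big\}\le\frac18$. If $D\ge4$, then $\Theta\ge y+\frac{2(D-2)}{3D}y^2$, so $\chi\le\frac D{16(D-2)}\le\frac18$. This proves \eqref{eq:chi} for $D\ge3$.

For $D=2$ we have $\tau'\Omega\ge\frac12$, $\tau\le\frac{16}9$, $\Theta=\lam$ and
\[
 \chi=\frac{2\lam}{3(2+3\lam)}-\frac{\lam^3}{3(3+3\lam+\lam^2)} .
\]
This is at most $\frac2{15}$ for $\lam\le1$, at most $\frac16-\frac1{21}$ for $1\le\lam\le2$, and negative for $\lam\ge2$. Each of these bounds gives \eqref{eq:chi}.
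\end{proof}

\subsection{Degree two}
Here $V=(s+\eps)\lam/2$ and $\ell_0W=\alpha V+\kappa(1+\mu)$.

Let $s\ge3$. By \eqref{eq:bds} we have $(\alpha-1)V\le s/2$, so $(\ell_0-1)W\le\kappa-1-s/2+\kappa\mu$. From $\kappa\le\min\{s-1,1+2\lam\}$ we get $\kappa-1-s/2\le\lam\max\{s-4,0\}/(s-2)$. The AM--GM inequality gives $\eps\le p/s$, so $\kappa\mu\le(s-1)p\lam/s$. Finally $\lam/W\le2p/s$. Therefore
\[
 \ell_0-1\le\frac{2\max\{s-4,0\}}{s(s-2)}\,p+\frac{2(s-1)}{s^2}\,p^2 .
\]
This is at most $\frac49p^2$ for $s\le4$ and at most $\frac9{50}p+\frac8{25}p^2$ for $s\ge5$. Hence $\ell_0\prec1+p(1+p)/4=\ell$.

Let $s=2$. Then $(\ell-\ell_0)W=\frac43-\mu-\frac\eps3$, which is decreasing in $p$ and positive at $0$. So $\Lambda(p)$ is at least a constant times $p^{r+2}$ near $0$, and it first increases and then decreases. It remains to check that its limit at $1$ is positive. We have
\[
 \frac\varrho p=\frac{3p^2}{a(1+p+4p^2)}=\frac1{2a}-\frac{1/2+p}{1+p+4p^2},\qquad \lim_{p\to1}\frac{\Pi(p,p^2)}{a^2}=5 .
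\]
Hence the limit is
\[
 \frac{\log5}4-\frac{\log6}8-\frac3{4\sqrt{15}}\arctan\sqrt{5/3}>0.4023-0.2240-0.1766>0 .
\]
This completes the proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:main}.

\section{From stability to coefficients}\label{sec:coef}

We follow the plan used for graphs. Davies, Jenssen, Perkins and Roberts \cite{DJPR2} treat $k$ linear in $n$ by stability and a local limit theorem. Davies, Jenssen and Perkins \cite{DJP} treat small $k$ by a cluster expansion, which we replace with a recursion for coefficients.

For a $d$-regular $G$, put
\[
 \Delta^G=\frac{|V(G)|}{rd}\log Z_H-\log Z_G=\sum_j\Delta_j\lam^j .
\]
In terms of $p$, this is $\frac{e(G)}{d^2}\log\Pi(p,p^s)-\log P(p,p^s)$. It does not change if copies of $H$ are deleted from $G$.

By \cite{GMPST}, the independence polynomial of a hypergraph of maximum degree at most $d$ has no zero with $|\lam|\le d^d/(d+1)^{d+1}$. Factoring $Z_G$ shows that the coefficient of $\lam^j$ in $\log Z_G$ is at most $|V(G)|K^j$ in absolute value, for a constant $K$. After enlarging $K$, we also have $|\Delta_j|\le(N+t_0)K^j$.

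\begin{lemma}\label{lem:Delta}
There are constants $\eta_1,\lam_*>0$ such that for every $d$-regular $G$:
\begin{enumerate}
\item[(i)] $\Delta_j=0$ for $j\le r$, and $\Delta_j=O(N)$ for $j<2r$;
\item[(ii)] $\Delta_{r+1}\ge0$ and $\Delta_{r+1}/\lam_*+\Delta_{r+2}\ge\eta_1N$;
\item[(iii)] $\Delta_{2r}\ge t_0/2-O(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By inclusion--exclusion, $P(p,p^s)=\sum_{\cF\subseteq E(G)}(-1)^{|\cF|}p^{|\bigcup\cF|}=1-e(G)p^r+\cdots$. So $\Delta_j=0$ for $j\le r$. For $0<j<2r$, the coefficients of $p^j$ in $P$ and $\log P$ agree, and only intersecting families $\cF$ contribute. Such a family, if it consists of block edges, either lies through one block or is a pair of edges meeting in one vertex. Compare with $H$, using $e(G)=N+dt$ and $dt=\sum_vt_v$. We find that the coefficient of $p^j$ in $\Delta^G$ is a fixed linear combination of three quantities: $N$, the sum $\sum_vt_v(d-t_v)$, and the signed count of the contributing families that contain an ordinary edge. Each of these is $O(N)$, and is determined by the ordinary edges and the block edges that meet them. Since $p=\lam/(1+\lam)$, this proves (i).

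For (ii), let $G_1$ be formed by the ordinary edges of $G$ and all edges through the blocks adjacent to their vertices. Take $d$ disjoint copies of $G_1$. For each vertex of $G_1$ of degree $d-i$, add $i$ new blocks, each adjacent to the $d$ copies of that vertex. The resulting hypergraph $G'$ is $d$-regular and has $O(N)$ vertices and $dN$ ordinary edges. By the previous paragraph, the coefficient of $\lam^j$ in $\Delta^{G'}$ is $d\Delta_j$ for $j<2r$. Its coefficient of $\lam^j$ is $O(NK^j)$ for every $j$, while $\Delta^{G'}\ge\eta dNp^{r+2}$ by Theorem~\ref{thm:stab}. Letting $\lam\to0$ gives the first inequality in (ii). Taking $\lam$ to be a small constant $\lam_*$ gives the second.

For (iii), the coefficient of $p^{2r}$ in $\log P$ is the signed count of connected families covering $2r$ vertices, minus the number of intersecting pairs of edges, minus $e(G)/2$. Up to an error $O(N)$, we need only count families of block edges. In the bipartite graph defined by $\sim$, the connected families in question are stars centred at a block, paths with three edges, and $4$-cycles. Up to $O(N)$, the numbers of stars, paths and intersecting pairs are fixed multiples of $e(G)$. Each $4$-cycle has sign $+1$ and contains two blocks. A block lies in at most $\binom d2(d-1)$ four-cycles, with equality only in a copy of $H$. So the coefficient of $p^{2r}$ in $\Delta^G$ is at least $t_0/2-O(N)$, and (iii) follows using (i).
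\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Let $n=rdm$. Write $G$ as the disjoint union of $m-m_0$ copies of $H$ and a hypergraph $G_0$ with no component isomorphic to $H$. We may assume $m_0\ge1$. Note that $N+dt_0=d^2m_0$. Let $\eps_0>0$ be a sufficiently small constant.

\emph{Small $k$.} Suppose $k\le\eps_0n$. For $0\le u\le1$, consider the power series
\[
 \sum_ic_i(u)\lam^i=Z_G\exp(u\Delta^G),
\]
with $c_i=0$ for $i<0$. Then $c_k(0)=i_k(G)$ and $c_k(1)=i_k(H^n_{r,d})$. The logarithm of this series has coefficients $L_j$ with $L_1=n$ and $|L_j|\le nK^j$, and $ic_i=\sum_jjL_jc_{i-j}$. By induction on $i$,
\[
 c_i\ge\frac n{2i}\,c_{i-1}\ge\frac{c_{i-1}}{2\eps_0}>0\qquad(1\le i\le\eps_0n),
\]
since the terms with $j\ge2$ have total size at most $nc_{i-1}\sum_{j\ge2}jK^j(2\eps_0)^{j-1}\le nc_{i-1}/2$. Lemma~\ref{lem:Delta} now gives
\begin{align*}
 c_k'(u)=\sum_j\Delta_jc_{k-j}
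 &\ge\eta_1Nc_{k-r-2}+\frac{t_0}2c_{k-2r}-O(N)\sum_{j>r+2}K^jc_{k-j}-t_0\sum_{j>2r}K^jc_{k-j}\\
 &\ge\frac{\eta_1}2Nc_{k-r-2}+\frac{t_0}4c_{k-2r}.
\end{align*}
Hence $i_k(G)\le i_k(H^n_{r,d})$, with strict inequality if $k\ge2r$.

\emph{Large $k$.} An independent set omits at least $n/r$ vertices, so we may assume $\eps_0n<k\le sdm$. Put $b_j=i_j(H^n_{r,d})$. The polynomial $Z_H$ has degree $sd$ and positive coefficients. By a theorem of Odlyzko and Richmond \cite{OR}, all sufficiently high powers of such a polynomial have log-concave coefficients. So for large $m$, the choice $\lam=b_{k-1}/b_k$ makes $b_j\lam^j$ largest at $j=k$. Since $kb_k\le nb_{k-1}$, we have $\lam\ge\eps_0$. By Theorem~\ref{thm:stab}, there is a constant $\eta_2>0$ such that $Z_{G_0}(\lam)\le e^{-\eta_2m_0}Z_H(\lam)^{m_0}$.

Let $\mathbf k$ take the value $i$ with probability $i_i(H)\lam^i/Z_H(\lam)$. Let $M_j$ be the largest point probability of a sum of $j$ independent copies of $\mathbf k$, with $M_0=1$. Then
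\[
 i_k(G)\lam^k\le Z_{G_0}(\lam)Z_H(\lam)^{m-m_0}M_{m-m_0},\qquad b_k\lam^k=Z_H(\lam)^mM_m,
\]
and therefore $i_k(G)/b_k\le e^{-\eta_2m_0}M_{m-m_0}/M_m$.

We always have $M_{j+1}\ge M_jM_1\ge M_j/(sd+1)$. If $\lam$ exceeds a suitable constant, then $M_1\ge e^{-\eta_2/2}$. On the remaining compact range of $\lam$, the local central limit theorem gives $M_j\sqrt{2\pi j\operatorname{Var}\mathbf k}\to1$ uniformly. So there is a constant $j_0$ such that $M_{j+1}\ge e^{-\eta_2/2}M_j$ for all $j\ge j_0$ and all $\lam\ge\eps_0$. If $m-m_0\ge j_0$, then $i_k(G)/b_k\le e^{-\eta_2m_0/2}<1$. Otherwise $i_k(G)/b_k\le(sd+1)^{j_0}e^{-\eta_2(m-j_0)/2}$, which is less than $1$ for large $m$.
\end{proof}

\section{Concluding remarks}

We have not proved Conjecture~\ref{conj:coef} for all $n$. For $n<n_0$ our argument covers only $k\le\eps_0n$ and the largest size $k=(r-1)n/r$. The latter follows by letting $\lam\to\infty$ in Theorem~\ref{thm:main}: an $r$-uniform $d$-regular hypergraph has at most $((r-1)^d+1)^{n/(rd)}$ vertex sets that meet every edge exactly once. The remaining range is the analogue of the part of Kahn's conjecture left open in \cite{DJP}. It would also be interesting to find a version of Theorem~\ref{thm:main} that depends on the individual degrees, in the spirit of \cite{SSSZ}.

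\end{document}
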